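\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title[A short proof for sets with no unique sums]{A Short Proof of the Near-Quadratic Lower Bound for Sets with No Unique Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 11B34}
\keywords{Unique sums, finite fields, rectification, word length, random sampling}
\begin{document}
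\begin{abstract}
Let $m(p)$ denote the minimum cardinality of a nonempty set
$A\subseteq\F_p$ in which no sum $a+b$ determines the unordered pair
$\{a,b\}$. We give a short elementary proof that
\[
 m(p)\ge2^{-22}\left(\frac{\log p}{\log\log p}\right)^2
\]
for all odd primes $p$. Hou and Yang recently obtained this estimate,
with constant $2^{-80}$, by integer elimination in a lattice of
additive relations. The present proof takes place in $\F_p$ and uses
no linear algebra. It consists of one application of the pigeonhole
principle, a waiting-time estimate and a two-colouring of a forest.
It also extends to finite abelian groups of odd order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $p$ be an odd prime. By a \emph{pair} we mean an unordered pair
$\{a,b\}$ whose entries may coincide. A set $A\subseteq\F_p$ with
$|A|\ge2$ has \emph{no unique sums}, abbreviated \emph{NUS}, if for
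all $a,b\in A$ there are $c,d\in A$ with
\[
 a+b=c+d,\qquad \{c,d\}\ne\{a,b\}.
\]
The whole field is an example. Let $m(p)$ be the smallest cardinality
of an NUS subset of $\F_p$.

Estimating $m(p)$ is Problem~27 of Green~\cite{Green}.
Bedert~\cite{Bedert} showed that $m(p)/\log p\to\infty$ and that
$m(p)\ll(\log p)^2$. The lower bound was raised to
$m(p)\gg\log p\log\log p$ by Cao and Yuan~\cite{CY}. Hou and
Yang~\cite[Theorem~1.1]{HY} then came close to the upper bound by
proving
\begin{equation}\label{eq:hy}
 m(p)\ge2^{-80}\left(\frac{\log p}{\log\log p}\right)^2
 \qquad(p\ge64).
\end{equation}
They construct a free quotient of $\Z^A$ of small rank, in which the
points of $A$ have small coordinates, and extract from it a nonzero
determinant divisible by $p$.

An older way of finding unique sums is rectification: one dilates a
set into a short interval and takes its largest element. This goes
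back to Straus~\cite{Straus}; see also Bilu, Lev and Ruzsa~\cite{BLR}.
Applied directly to $A$, it gives only $m(p)\gg\log p$. We show that,
applied to a small set of generators, it can replace all the linear
algebra in the proof of \eqref{eq:hy} and removes most of the case
analysis as well.

\begin{theorem}\label{thm:main}
If $p$ is an odd prime and $A\subseteq\F_p$ is NUS, then
\begin{equation}\label{eq:main}
 |A|\ge2^{-22}\left(\frac{\log p}{\log\log p}\right)^2.
\end{equation}
\end{theorem}

This contains \eqref{eq:hy}. Together with Bedert's upper bound it
recovers the conclusion $m(p)=(\log p)^{2+o(1)}$ of~\cite{HY}. The
order of magnitude in \eqref{eq:main} is that of Hou and Yang; our
contribution is the proof. Their separate refinement of the upper
bound is not considered here.

\subsection{Outline of the argument}
Put $n=|A|$. We cover $A$ by $m$ balls of radius $r$ in the word
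metric of a set $T\subseteq\F_p$, beginning with $T=\varnothing$ and
$m=n$. If $(4r)^{|T|}<p$, one dilation makes every ball short. Taking
largest elements then shows that the centres inherit the NUS property
up to an error of length $4r$. As a consequence, after $O(\sqrt m)$
randomly chosen centres are added to $T$, half of the centres lie
close to another centre. We can then discard a quarter of the balls
if we multiply the radius by nine. A cover cannot be empty, so the
condition $(4r)^{|T|}<p$ must fail within $O(\log n)$ rounds. At that
point $|T|=O(\sqrt n)$ and $r\le n^8$, whence $\log p\ll\sqrt n\log n$.

The plan of merging a fixed proportion of $m$ blocks in each round,
at the price of a shared sample of size $O(\sqrt m)$ and a constant
factor in the coefficients, is due to Hou and Yang. So are the
cancellations used in Step~1 of Proposition~\ref{prop:compression}.
A similar iterated sampling was used earlier by Mande and
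Sanyal~\cite{MS} for Fourier supports of Boolean functions.

The main new observation is that the generators already chosen rectify
all the blocks, however many points these contain. Thus one pigeonhole
argument does the work of both the rectangle lemma and the final
determinant in~\cite{HY}. Moreover, no block has to be set aside for
being large or for having been sampled. This disposes of the core
coordinates, the rooted forests and the second sampling lemma of that
paper. For the remaining sampling lemma, a waiting-time argument takes
the place of the variance estimate.

\subsection{Organization and notation}
Section~\ref{sec:collisions} transfers the NUS property to the centres,
and Section~\ref{sec:sampling} contains the sampling lemma. These are
combined in Section~\ref{sec:compression} into a single round, which is
iterated in Section~\ref{sec:lower}. Appendix~\ref{app:groups} treats
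other abelian groups. No result from the cited papers is assumed in
the proof of Theorem~\ref{thm:main}. We write $\log$ for the natural
logarithm, and $r$ is always a positive integer.

\section{Word lengths and approximate collisions}\label{sec:collisions}
For $T\subseteq\F_p$ and $z\in\F_p$, define the \emph{word length}
\[
 \norm z_T=\min\Bigl\{\sum_{t\in T}|k_t|:
       z=\sum_{t\in T}k_tt,\ k_t\in\Z\Bigr\},
\]
with value $\infty$ if there is no such representation. It is
symmetric, satisfies the triangle inequality, and does not increase
when $T$ is enlarged. Also $\norm0_T=0$, even for $T=\varnothing$.

\begin{definition}
A subset $V\subseteq A$ is a \emph{$(T,r)$-net} of $A$ if for every
$a\in A$ there is $v\in V$ with $\norm{a-v}_T\le r$.
\end{definition}

The first lemma is the usual Dirichlet argument for rectification.

\begin{lemma}[Rectification of a ball]\label{lem:rectify}
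Suppose $(4r)^{|T|}<p$, and let $B=\{z\in\F_p:\norm z_T\le r\}$.
There is an injection $\phi:B\to\Z$ such that, for
$z_1,z_2,z_3,z_4\in B$,
\[
 z_1+z_2=z_3+z_4\quad\Longrightarrow\quad
 \phi(z_1)+\phi(z_2)=\phi(z_3)+\phi(z_4).
\]
\end{lemma}
\begin{proof}
Cut $[0,p)^T$ into $(4r)^{|T|}$ half-open cubes of side $p/(4r)$.
There are two values of $\mu\in\F_p$ for which the vectors
$(\mu t\bmod p)_{t\in T}$ lie in the same cube. Their difference
$\lambda$ is nonzero, and each $\lambda t$ with $t\in T$ is represented
by an integer of absolute value less than $p/(4r)$. For $z\in B$, it
follows that $\lambda z$ is represented by an integer $\phi(z)$ with
$|\phi(z)|<p/4$. The map $\phi$ is injective because $\lambda\ne0$.
If $z_1+z_2=z_3+z_4$, then $\phi(z_1)+\phi(z_2)-\phi(z_3)-\phi(z_4)$
is a multiple of $p$ of absolute value less than $p$, so it vanishes.
\end{proof}

\begin{lemma}[Nets inherit collisions]\label{lem:collision}
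Let $V$ be a $(T,r)$-net of an NUS set $A$, where $(4r)^{|T|}<p$.
For all $u,v\in V$, not necessarily distinct, there are $x,y\in V$ with
\begin{equation}\label{eq:collision}
 \{x,y\}\ne\{u,v\},\qquad \norm{u+v-x-y}_T\le4r.
\end{equation}
\end{lemma}
\begin{proof}
Choose a map $\pi:A\to V$ that fixes each point of $V$ and satisfies
$\norm{a-\pi(a)}_T\le r$ for all $a\in A$. With $\phi$ as in
Lemma~\ref{lem:rectify}, let $a\in\pi^{-1}(u)$ maximize $\phi(a-u)$,
and let $b\in\pi^{-1}(v)$ maximize $\phi(b-v)$. Since $A$ is NUS, we
have $a+b=c+d$ for some pair $\{c,d\}\ne\{a,b\}$ in $A$. Put
$x=\pi(c)$ and $y=\pi(d)$. The triangle inequality gives
$\norm{u+v-x-y}_T\le4r$.

Suppose that $\{x,y\}=\{u,v\}$. Exchanging $c$ and $d$ if necessary,
we may assume $x=u$ and $y=v$. Lemma~\ref{lem:rectify} then gives
\[
 \phi(a-u)+\phi(b-v)=\phi(c-u)+\phi(d-v).
\]
By the choice of $a$ and $b$, each term on the right is at most the
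corresponding term on the left, so both are equalities. Injectivity
gives $c=a$ and $d=b$, a contradiction.
\end{proof}

\section{Shared samples and waiting times}\label{sec:sampling}
The following is a variant of~\cite[Lemma~3.1]{HY}. As in that lemma,
the square root appears because $k$ points support at most $k^2$ pairs.

\begin{lemma}[Sampling a label and its pair]\label{lem:sample}
Let $V$ be a set of $m\ge1$ elements, let $W\subseteq V$ satisfy
$|W|\ge m/2$, and let $(P_v)_{v\in W}$ be distinct pairs of elements
of $V$. Let $S$ be the set of values of $\lfloor12\sqrt m\rfloor$
independent uniform draws from $V$. With probability at least $1/2$,
there is $v\in S\cap W$ such that $P_v$ has an entry in $S$.
\end{lemma}
\begin{proof}
Extend the draws to an infinite independent sequence $s_1,s_2,\ldots$.
Let $U_i$ be the set of all entries of the pairs $P_v$ with
$v\in W\cap\{s_1,\ldots,s_i\}$. Let $\sigma$ be the first $i$ with
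$|U_i|\ge\sqrt m/2$, and let $\tau$ be the first $i>\sigma$ with
$s_i\in U_\sigma$. The required event occurs if $\tau\le12\sqrt m$.

While $|U_i|<\sqrt m/2$, at most $|U_i|^2<m/4$ of the pairs $P_v$ have
both entries in $U_i$. At least $m/4$ labels $v\in W$ therefore have a
pair with an entry outside $U_i$. So, conditionally on the past, the
next draw enlarges $U_i$ with probability at least $1/4$, and each
enlargement takes at most four draws in expectation. At most
$\lceil\sqrt m/2\rceil\le\sqrt m$ enlargements are needed, which gives
$\E\sigma\le4\sqrt m$.

After time $\sigma$, each draw lands in $U_\sigma$ with conditional
probability at least $1/(2\sqrt m)$. Hence
$\E(\tau-\sigma)\le2\sqrt m$ and $\E\tau\le6\sqrt m$. By Markov's
inequality, $\Pr(\tau>12\sqrt m)\le1/2$.
\end{proof}

\section{Compression of nets}\label{sec:compression}
We can now trade a few generators and a larger radius for a smaller net.

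\begin{proposition}\label{prop:compression}
Let $V$ be a $(T,r)$-net of an NUS set $A$, where $(4r)^{|T|}<p$, and
put $m=|V|$. There are a set $T'$ and a $(T',9r)$-net $V'$ of $A$ with
\[
 |T'|\le|T|+12\sqrt m,\qquad |V'|\le\frac{3m}4.
\]
\end{proposition}
\begin{proof}
For $S\subseteq V$, let $\Gamma(S)$ be the graph on $V$ in which
distinct $v,v'$ are adjacent when $\norm{v-v'}_{T\cup S}\le8r$.

\medskip\noindent\emph{Step 1: giving half of the vertices a neighbour.}
We find $S$ with $|S|\le12\sqrt m$ for which $\Gamma(S)$ has at most
$m/2$ isolated vertices. Let $W$ be the set of isolated vertices of
$\Gamma(\varnothing)$. If $|W|\le m/2$, take $S=\varnothing$.
Otherwise let $S$ be the random set of Lemma~\ref{lem:sample}.

Fix $u\in V$. For each $v\in W$ choose, without reference to $S$,
a pair $P_v=\{x,y\}$ satisfying \eqref{eq:collision}. The isolation
of $v$ has two consequences.
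\begin{enumerate}
\item[(a)] Neither entry of $P_v$ is $u$. If, say, $x=u$, then
\eqref{eq:collision} gives $y\ne v$ and $\norm{v-y}_T\le4r$, so $v$
would have a neighbour in $\Gamma(\varnothing)$.
\item[(b)] The pairs $P_v$ are distinct. If $P_v=P_{v'}$, then
subtracting the two expressions in \eqref{eq:collision} gives
$\norm{v-v'}_T\le8r$, so $v=v'$.
\end{enumerate}
By (b) and Lemma~\ref{lem:sample}, with probability at least $1/2$
there is $v\in W$ with $P_v=\{x,y\}$ and $v,x\in S$. In that event
\[
 \norm{u-y}_{T\cup S}
 \le\norm{u+v-x-y}_T+\norm{x-v}_S\le4r+2\le8r,
\]
and $y\ne u$ by (a). Thus every $u\in V$ is isolated in $\Gamma(S)$
with probability at most $1/2$. The expected number of isolated
vertices is at most $m/2$, so some outcome $S$ is as required.

\medskip\noindent\emph{Step 2: discarding a quarter of the vertices.}
Fix this $S$ and put $T'=T\cup S$. We use the standard argument for
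Ore's bound on dominating sets~\cite{Ore}. In each component of
$\Gamma(S)$ with at least two vertices, properly two-colour a spanning
tree and delete the larger colour class, breaking ties arbitrarily.
These components contain at least $m/2$ vertices, so the set $V'$ of
all remaining vertices has size at most $3m/4$. Every deleted vertex
has a neighbour in $V'$. Hence every $a\in A$ satisfies
$\norm{a-v'}_{T'}\le r+8r$ for some $v'\in V'$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=|A|\ge2$, $T_0=\varnothing$ and $V_0=A$, so that $V_0$ is a
$(T_0,1)$-net. As long as $(4\cdot9^j)^{|T_j|}<p$, apply
Proposition~\ref{prop:compression} to the $(T_j,9^j)$-net $V_j$ to
obtain a $(T_{j+1},9^{j+1})$-net $V_{j+1}$. Nets are nonempty and
$\sqrt{3/4}<7/8$, so at every stage reached we have
\[
 1\le|V_j|\le(3/4)^jn,\qquad
 |T_j|\le12\sqrt n\sum_{i\ge0}(7/8)^i=96\sqrt n.
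\]
The first estimate forces the process to stop, at an index $j$ with
$(4/3)^j\le n$. As $9<(4/3)^8$, this gives
$4\cdot9^j\le4n^8\le n^{10}$. The stopping condition
$p\le(4\cdot9^j)^{|T_j|}$ therefore yields
\begin{equation}\label{eq:implicit}
 \log p\le960\sqrt n\log n.
\end{equation}

Write $X=\log p$, and note that $\log X\ge\log\log3>2^{-11}$. If
$n\le X^2$, then \eqref{eq:implicit} gives
$X\le1920\sqrt n\log X\le2^{11}\sqrt n\log X$. If $n>X^2$, then
$X<\sqrt n\le2^{11}\sqrt n\log X$ as well. Dividing by
$2^{11}\log X$ and squaring proves \eqref{eq:main}.
\end{proof}

The factor $\log n$ in \eqref{eq:implicit} comes from the number of
rounds, each of which multiplies the radius by nine. The argument does
not decide whether $m(p)\gg(\log p)^2$, a question posed
in~\cite[Section~5]{HY}.

\appendix
\section{Finite abelian groups of odd order}\label{app:groups}
The lower bounds in~\cite{Bedert,CY} hold in finite abelian groups,
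in terms of the least prime factor of the order. The same is true of
Theorem~\ref{thm:main}. All our definitions carry over unchanged.
For rectification in this setting, compare Lev~\cite{Lev}.

\begin{proposition}
Let $G$ be a nontrivial finite abelian group of odd order, and let $p$
be the least prime factor of $|G|$. Every NUS set $A\subseteq G$
satisfies \eqref{eq:main}.
\end{proposition}
\begin{proof}
The field was used only in Lemma~\ref{lem:rectify}, and
Lemma~\ref{lem:collision} allows $\phi$ to take values in any totally
ordered abelian group. It suffices to construct such a $\phi$ when
$T\subseteq G$ and $(4r)^{|T|}<p$.

Let $\chi_1,\ldots,\chi_k$ be all the homomorphisms $G\to\R/\Z$ that
map $T$ into the arc $(-1/(4r),1/(4r))$. A nonzero $g\in G$ has order
at least $p$, and characters of $\langle g\rangle$ extend to $G$, so
there are $p$ characters of $G$ with distinct values at $g$. By the
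pigeonhole argument of Lemma~\ref{lem:rectify}, the difference of two
of them is some $\chi_i$, and then $\chi_i(g)\ne0$. Hence the $\chi_i$
separate the points of $G$.

For $\norm z_T\le r$, let $\phi(z)$ be the representative of
$(\chi_1(z),\ldots,\chi_k(z))$ in $(-1/4,1/4)^k$. This map is
injective. If $z_1+z_2=z_3+z_4$, each coordinate of
$\phi(z_1)+\phi(z_2)-\phi(z_3)-\phi(z_4)$ is an integer in $(-1,1)$,
hence zero. Ordering $\R^k$ lexicographically completes the proof.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Bedert}
B.~Bedert, \emph{On unique sums in Abelian groups},
Combinatorica \textbf{44} (2024), 269--298; arXiv:2303.15134.

\bibitem{BLR}
Y.~F. Bilu, V.~F. Lev and I.~Z. Ruzsa,
\emph{Rectification principles in additive number theory},
Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{CY}
J.-L. Cao and Y.~Yuan,
\emph{A second-logarithm lower bound for sets with no unique sums},
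preprint (2026), arXiv:2608.06728.

\bibitem{Green}
B.~Green, \emph{100 open problems}, manuscript.

\bibitem{HY}
J.~Hou and K.~Yang,
\emph{A near-quadratic lower bound for sets with no unique sums},
preprint (2026), arXiv:2610.09349.

\bibitem{Lev}
V.~F. Lev, \emph{The rectifiability threshold in abelian groups},
Combinatorica \textbf{28} (2008), 491--497.

\bibitem{MS}
N.~S. Mande and S.~Sanyal,
\emph{On parity decision trees for Fourier-sparse Boolean functions},
arXiv:2008.00266 (2020).

\bibitem{Ore}
O.~Ore, \emph{Theory of Graphs},
Amer. Math. Soc. Colloq. Publ., vol.~38, Providence, RI, 1962.

\bibitem{Straus}
E.~G. Straus, \emph{Differences of residues $(\mathrm{mod}\ p)$},
J. Number Theory \textbf{8} (1976), 40--42.
\end{thebibliography}
\end{document}
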